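\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\iin{{\mathrm{in}}}
\def\pp{{\mathfrak p}}
\def\zz{{\mathfrak z}}
\def\PP{{\mathbb P}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\Gr{{\mathrm{Gr}}}

\begin{document}

\title{Gorenstein ideals without a spherical initial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gorenstein ideal, Gr\"obner basis, simplicial sphere,
Pfaffian ideal, complete intersection}

\begin{abstract}
By a theorem of Bruns and R\"omer, a Gorenstein toric ideal with a
squarefree initial ideal also has a spherical one. We show that this
implication fails for general ideals, even if all linear changes of
coordinates are allowed. We construct a smooth Fano complete intersection
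of codimension two whose ideal has the Stanley-Reisner ideal of a shellable
ball as an initial ideal, but has no squarefree Gorenstein degeneration.
The same method gives a prime ideal of Pfaffians whose generators are a
Gr\"obner basis with the leading terms of Herzog and Trung, while none of
its squarefree Gorenstein initial ideals, in any coordinates, has the same
number of generators.
\end{abstract}

\maketitle

\section{Introduction}
\label{introduction}

An initial ideal is called \emph{spherical} if it is the Stanley-Reisner
ideal of the join of a simplicial sphere and a simplex. Such an ideal is
squarefree and Gorenstein, and it exhibits the $h$-vector of the original
ring as the $h$-vector of a sphere. For the Pfaffians of a generic
skew-symmetric matrix, Herzog and Trung \cite{HT} found a term order whose
initial complex is a ball. Jonsson and Welker \cite{JW} then found a second
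order, with the same Gr\"obner basis, whose initial ideal is spherical.

This passage from a ball to a sphere has been carried out for many
Gorenstein ideals. Examples are the Hibi ideals of graded posets
\cite{RW}, the toric ideals of Birkhoff polytopes \cite{A}, and ideals of
minors of generic and symmetric matrices \cite{CHT,SW,CDW}. The most
general result is due to Bruns and R\"omer \cite{BR}: the passage is
possible for every Gorenstein toric ideal that has a squarefree initial
ideal. It is natural to look for a theorem that explains all these cases.
For a homogeneous Gorenstein prime ideal $I$, the two obvious candidates
are the following:

\begin{itemize}
\item[(A)] If $I$ has a squarefree initial ideal, then it has a squarefree
Gorenstein initial ideal.
\item[(B)] If the minimal generators of $I$ are a Gr\"obner basis with
squarefree leading monomials, then $I$ has a squarefree Gorenstein initial
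ideal with the same number of generators as $I$.
\end{itemize}

Statement (A) is the theorem of Bruns and R\"omer without the toric
hypothesis. The conclusion of (B) is what Conca, Ho\c{s}ten and Thomas
\cite[Question 1.5]{CHT} ask of classical ideals, and its hypothesis is a
property that those ideals share; see also the introduction of \cite{CDW}.
Some hypothesis is needed, since most Gorenstein ideals have no squarefree
initial ideal at all. Moreover, a general ideal has no distinguished
coordinates, so we allow a linear change of coordinates in both
conclusions. The Cohen-Macaulay analogue of (A) is true: by Conca and
Varbaro \cite{CV}, every squarefree initial ideal of a Cohen-Macaulay ideal
is Cohen-Macaulay.

In this paper we disprove both (A) and (B), in every characteristic and
with a shellable ball as the given initial complex. The counterexample to
(A) is a smooth complete intersection of codimension two. The
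counterexample to (B), treated in Section \ref{pfaffians}, is generated by
the five Pfaffians of a skew-symmetric $5\times5$ matrix. Both codimensions
are the smallest possible. Indeed, principal ideals are Gorenstein, and if
the generators of a complete intersection are a Gr\"obner basis, then the
initial ideal is again a complete intersection.

The obstruction is the same in both cases. In a spherical initial ideal,
the smallest variables that occur must be shared among the generators. We
arrange that most elements of $I$ of a certain degree have very few of
these variables in their leading monomials, whatever the coordinates and
the term order.

Our results have limits. The examples have large degree and involve a
general choice of coefficients. They do not decide the question of
\cite{CHT} for any ideal of a generic matrix. Their $h$-vectors are those
of spheres, so they have no bearing on unimodality.

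\section{Basic Facts and the Main Result}
\label{definitions}

Throughout, $k$ is an algebraically closed field and $S$ is a standard
graded polynomial ring in $n$ variables over $k$. We write $I_j$ for the
part of degree $j$ of a homogeneous ideal $I$, and $\iin_\preceq(f)$ for
the leading monomial of a polynomial $f$. An \emph{initial ideal of $I$ in
some coordinates} is an ideal $\iin_\preceq(I)$, where $\preceq$ is a term
order on the monomials in an arbitrary basis of $S_1$. A statement holds
for a \emph{general} point of a vector space if it holds on a dense open
subset. For background on Stanley-Reisner rings, see \cite{BH}.

Here is our main result.

\begin{theorem} \label{maintheorem}
Let $d\geq 2000$ and $n=4d+17$. There are forms $f,g\in S_d$ such that
$I=(f,g)$ is the prime ideal of a smooth Fano complete intersection of
codimension two in $\PP^{n-1}$, and such that the following hold:
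\begin{itemize}
\item[(i)] One initial ideal of $I$ is the Stanley-Reisner ideal of a
shellable ball.
\item[(ii)] Another initial ideal of $I$ is Gorenstein.
\item[(iii)] No initial ideal of $I$, in any coordinates, is both
squarefree and Gorenstein. In particular, none is spherical.
\end{itemize}
\end{theorem}

Corollary \ref{closure} extends (iii) to the whole closure of the
$\GL_n$-orbit of $I$. We have made no effort to minimize $d$.

We need the structure of Gorenstein monomial ideals of small height. The
first part below follows from Serre's theorem that Gorenstein ideals of
height two are complete intersections.

\begin{proposition} \label{structure}
Let $J$ be a squarefree Gorenstein monomial ideal.
\begin{itemize}
\item[(i)] If $J$ has height two, then $J$ is generated by two coprime
monomials.
\item[(ii)] \cite{BH2,Ka} If $J$ has height three and five minimal
generators, then
$$J=(n_1n_2,\ n_2n_3,\ n_3n_4,\ n_4n_5,\ n_5n_1)$$
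for pairwise coprime monomials $n_1,\ldots,n_5$.
\end{itemize}
\end{proposition}

Suppose that we replace a variable in the Stanley-Reisner ideal of $\Delta$
by a product of two new variables. The resulting complex is called a
\emph{simplicial wedge} of $\Delta$. Subdividing the edge between the two
new vertices turns it into the suspension of $\Delta$. Provan and Billera
\cite{PB} showed that wedges preserve vertex decomposability, and that
vertex decomposable complexes are shellable. Adjoining an unused variable
amounts to taking a cone. This gives the following:

\begin{proposition} \label{wedge}
In the Stanley-Reisner ideal of a vertex decomposable ball, replace the
variables by pairwise coprime squarefree monomials of positive degree in
$S$. Then the resulting ideal of $S$ is the Stanley-Reisner ideal of a
shellable ball.
\end{proposition}

Finally, we recall three standard facts. The Hilbert series of $S/I$ has
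the form $K_I(t)/(1-t)^n$ for a polynomial $K_I(t)$, and $I$ and
$\iin_\preceq(I)$ have the same such polynomial. In each degree,
$\iin_\preceq(I)$ has at least as many minimal generators as $I$. For a
monomial ideal $J$ and a monomial $m$, we have
\begin{equation} \label{colon}
K_J(t)=t^{\deg m}K_{J:m}(t)+K_{J+(m)}(t).
\end{equation}

\section{The Ideal and Two Term Orders}
\label{construction}

Fix $d\geq 2000$ and put $r=2d+9$. The $n=2d+8+r$ variables of $S$ are
$$x_1,\ldots,x_{d-6},\quad p_1,\ldots,p_d,\quad a_1,\ldots,a_6,\quad
b_1,\ldots,b_6,\quad u,\ v,\quad z_1,\ldots,z_r.$$
We write $x$, $p$, $a$ and $b$ for the products of all variables with the
respective letter. Let $\pp$ be the ideal generated by the $p_i$, and let
$\zz$ be the ideal generated by the $z_i$.

Choose three disjoint sets of $600$ variables $p_i$ and divide each set
into $100$ groups of six. For $j=1,2,3$, let $\rho_j$ be the sum of the
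$100$ products of the groups in the $j$th set. The sextic $\rho_3$ is used
only in Section \ref{pfaffians}. For $H\in\pp_{d-6}$ and $F,G\in\zz_d$,
define
$$A=a+\rho_1,\qquad B=b+\rho_2,\qquad X=x+H,$$
and let $I=(f,g)$, where
\begin{equation} \label{fg}
f=XA-p+u^d+F,\qquad g=XB+v^d+G.
\end{equation}

\begin{lemma} \label{twoorders}
For all $H$, $F$ and $G$, the ideals $(u^d,v^d)$ and
$$J=(xa,\ xb,\ bp)$$
are initial ideals of $I$. The ideal $J$ is the Stanley-Reisner ideal of a
shellable ball.
\end{lemma}

\begin{proof}
Take a term order that, among monomials of equal degree, prefers those of
higher total degree in $u$ and $v$. The leading monomials of $f$ and $g$
are $u^d$ and $v^d$. Since these are coprime, they generate the initial
ideal. In particular, $I$ is a complete intersection and
$K_I(t)=(1-t^d)^2$.

Now take a term order $\preceq$ that, among monomials of equal degree,
first prefers lower total degree in $u,v,z_1,\ldots,z_r$, and then lower
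total degree in the $p_i$. We have $\iin_\preceq(f)=xa$ and
$\iin_\preceq(g)=xb$. The element
$$Ag-Bf=Bp+A(v^d+G)-B(u^d+F)$$
has leading monomial $bp$. Hence $J\subseteq\iin_\preceq(I)$. Since
$J:x=(a,b)$ and $J+(x)=(x,bp)$, formula \eqref{colon} gives
$$K_J(t)=t^{d-6}(1-t^6)^2+(1-t^{d-6})(1-t^{d+6})=(1-t^d)^2.$$
Thus $J=\iin_\preceq(I)$.

If $x,p,a,b$ are regarded as single variables, then $J$ is the
Stanley-Reisner ideal of the path with edges $\{b,a\}$, $\{a,p\}$ and
$\{p,x\}$. The last claim follows from Proposition \ref{wedge}.
\end{proof}

\begin{lemma} \label{smooth}
For general $(H,F,G)$, the ideal $I$ is prime and defines a smooth Fano
variety.
\end{lemma}

\begin{proof}
Smoothness is an open condition, so we may fix $H$ and vary $F$ and $G$.
Consider a point $\xi\in\PP^{n-1}$. We identify two cases:
\begin{itemize}
\item Some $z_i$ is nonzero at $\xi$. Then the value and the differential
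of an element of $\zz_d$ at $\xi$ can be prescribed freely. The pairs
$(F,G)$ for which $f$ and $g$ vanish at $\xi$ with dependent differentials
therefore form a set of codimension $2+(n-2)=n$. The point $\xi$ moves in a
variety of dimension $n-1$.
\item All $z_i$ vanish at $\xi$. Then the $2\times r$ matrix of derivatives
of $f$ and $g$ with respect to the $z_i$ at $\xi$ can be prescribed freely.
It has rank less than two on a set of codimension $r-1=2d+8$. The point
$\xi$ moves in a linear space of dimension $2d+7$.
\end{itemize}
In both cases a general pair $(F,G)$ avoids the condition at every $\xi$.
So $I$ defines a smooth complete intersection. It has positive dimension,
hence is connected, and $I$ is saturated. Therefore $I$ is prime. The
canonical sheaf is $\mathcal O(2d-n)$, and $2d<n$.
\end{proof}

\section{Arbitrary Term Orders}
\label{termorder}

In this section we bound leading monomials from below, uniformly in the
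coordinates and the term order. Let $T=k[y_1,\ldots,y_N]$ with $N\geq 2d$.
A term order on $T$ will always satisfy $y_1\succ\cdots\succ y_N$. By a
\emph{projection} we mean a surjective homomorphism $\pi:S\to T$ of graded
$k$-algebras. The projections form an open subset of an affine space of
dimension $nN$.

We call the last $40$ variables $y_{N-39},\ldots,y_N$ \emph{small}. A
monomial $m$ of degree $d$ is \emph{large} if
$$m\succeq y_1^{d-10}\,y_{N-40}^{10}.$$
A monomial of degree $d$ that is divisible by ten small variables is at
most $y_1^{d-10}y_{N-39}^{10}$. Hence
\begin{equation} \label{nine}
\text{a large monomial is divisible by at most nine small variables.}
\end{equation}

\begin{lemma} \label{manylarge}
Let $q\in T$ be a form of degree $s\in\{0,6\}$ that does not lie in the
ideal generated by the small variables. Let $L\subseteq T_1$ be a subspace
of dimension greater than $40$. Then the space $q\cdot L\cdot T_{d-s-1}$
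contains more than $3N^2$ elements with distinct leading monomials, such
that each of these monomials is large and involves at most $11$ different
variables.
\end{lemma}

\begin{proof}
Choose $\ell\in L$ outside the span of the small variables. Both $q$ and
$\ell$ have a term without small variables, so
$\iin_\preceq(q\ell)\succeq y_{N-40}^{s+1}$. Consider the elements
$$q\,\ell\,y_1^{d-s-4}\,m,$$
where $m$ runs through the cubic monomials in $y_1,\ldots,y_{N-40}$. Their
leading monomials are distinct and are at least
$y_1^{d-s-4}y_{N-40}^{s+4}$, hence large. Each involves at most
$s+5\leq 11$ variables. Their number is $\binom{N-38}{3}$, which exceeds
$3N^2$ because $N\geq 4000$.
\end{proof}

The sextics $\rho_j$ were included to supply forms $q$ as in the lemma.

\begin{lemma} \label{strength}
Let $q$ be a nontrivial linear combination of $A$ and $B$. Then $q$ does
not lie in any ideal generated by the $z_i$ and fewer than $100$ further
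linear forms.
\end{lemma}

\begin{proof}
Suppose otherwise. Choose $j$ such that $\rho_j$ occurs in $q$ with a
nonzero coefficient, and set all variables except the $600$ variables of
$\rho_j$ to zero. We obtain $\rho_j=\sum_{i=1}^c\ell_ig_i$ with $c<100$,
linear forms $\ell_i$ and quintics $g_i$. All partial derivatives of
$\rho_j$ vanish on the common zero set of the $\ell_i$ and the $g_i$. This
set contains the origin, so it has codimension at most $2c<200$ in
$k^{600}$. However, the partial derivatives vanish simultaneously only if
two variables vanish in each of the $100$ groups. That locus has
codimension $200$, a contradiction.
\end{proof}

\begin{proposition} \label{bound}
Let $N=2d$. For general $(H,F,G)$, the following holds for every projection
$\pi$, every term order on $T$ and every nonzero $\varphi\in I_d$: the form
$\pi(\varphi)$ is nonzero and its leading monomial is large.
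\end{proposition}

\begin{proof}
We must show that some large monomial occurs in $\pi(\varphi)$. There are
only finitely many possibilities for the set of large monomials, so we may
fix the term order. Write $\varphi=\lambda_1f+\lambda_2g$ and
$q=\lambda_1A+\lambda_2B$. The pairs $(\pi,[\lambda_1:\lambda_2])$ form a
variety $Y$ of dimension $nN+1<3N^2$.

Fix a point of $Y$. The coefficients of the large monomials in
$\pi(\varphi)$ depend on $(H,F,G)$ through an affine map. Its linear part
records the coefficients of the large monomials in
$$\pi(qH+\lambda_1F+\lambda_2G).$$
As $(H,F,G)$ varies, these forms fill the space
$$U=\pi(q)\cdot\pi(\pp_1)\cdot T_{d-7}+\pi(\zz_1)\cdot T_{d-1}.$$
We claim that $U$ has more than $3N^2$ large leading monomials. We identify
two cases:
\begin{itemize}
\item $\dim\pi(\zz_1)>40$. Apply Lemma \ref{manylarge} to the constant form
$1$ and $L=\pi(\zz_1)$.
\item $\dim\pi(\zz_1)\leq40$. The kernel of $\pi$ on $S_1$ has dimension
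$n-N=r+8$. Its sum with $\zz_1$ thus has dimension at most $r+48$, and so
is spanned by the $z_i$ and at most $48$ further linear forms. Since
$\pp_1\cap\zz_1=0$, it follows that $\dim\pi(\pp_1)\geq d-48>40$. If
$\pi(q)$ were in the ideal of the small variables, then $q$ would be in an
ideal generated by the $z_i$ and at most $88$ further linear forms. Lemma
\ref{strength} excludes this. Apply Lemma \ref{manylarge} to $\pi(q)$ and
$L=\pi(\pp_1)$.
\end{itemize}

Forms with distinct large leading monomials remain linearly independent
when all their other monomials that are not large are deleted. So the
affine map has rank greater than $3N^2$. The set of triples $(H,F,G)$ for
which no large monomial occurs in $\pi(\varphi)$ is therefore empty or of
codimension greater than $\dim Y$. The corresponding incidence variety over
$Y$ has smaller dimension than the space of all triples. A general triple
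lies outside its image.
\end{proof}

\section{Proof of the Main Theorem}
\label{proof}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $I$ be defined by \eqref{fg}, with $(H,F,G)$ general in the sense of
both Lemma \ref{smooth} and Proposition \ref{bound}. By Lemmas
\ref{twoorders} and \ref{smooth}, only (iii) remains to be proved. Assume
that $\iin_\preceq(I)$ is squarefree and Gorenstein for a term order
$\preceq$ in some coordinates.

\begin{itemize}
\item[$\triangleright$] By Proposition \ref{structure} (i), we have
$\iin_\preceq(I)=(m_1,m_2)$ with coprime squarefree monomials $m_1$ and
$m_2$. Both have degree $d$, because $I$ has two minimal generators of this
degree. Choose $\varphi_i\in I_d$ with $\iin_\preceq(\varphi_i)=m_i$.
\item[$\triangleright$] Let $y_1\succ\cdots\succ y_{2d}$ be the coordinates
that divide $m_1m_2$. Let $\pi$ be the projection that sets all other
coordinates to zero, and restrict $\preceq$ to $T$. Since $\pi$ only
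deletes terms, $\iin_\preceq(\pi(\varphi_i))=m_i$.
\item[$\triangleright$] By Proposition \ref{bound}, both $m_1$ and $m_2$
are large. By \eqref{nine}, at most $18$ small variables divide $m_1m_2$.
\end{itemize}

But $m_1m_2=y_1\cdots y_{2d}$ is divisible by all $40$ small variables.
This contradiction completes the proof.
\end{proof}

Call a homogeneous ideal $J$ a \emph{degeneration} of $I$ if, for every
$j$, the space $J_j$ lies in the closure of the $\GL(S_1)$-orbit of $I_j$
in the Grassmannian of subspaces of $S_j$ of dimension $\dim I_j$. This
covers everything that can be reached from $I$ by repeatedly changing
coordinates and passing to initial ideals with respect to weight vectors.

\begin{corollary} \label{closure}
No degeneration of the ideal $I$ above is a squarefree Gorenstein monomial
ideal.
\end{corollary}

\begin{proof}
We use geometric invariant theory \cite{MFK} for the action of $\SL(T_1)$
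on the Grassmannian $\Gr$ of two-dimensional subspaces of $T_d$, where
$N=2d$. By Proposition \ref{bound}, every projection is injective on $I_d$.
Let $\mathcal C\subseteq\Gr$ be the set of all spaces $\pi(I_d)$.

\begin{itemize}
\item[$\triangleright$] \emph{Every point of $\mathcal C$ is stable.} The
set $\mathcal C$ is invariant under $\GL(T_1)$. So it suffices to test the
Hilbert-Mumford criterion on nonzero integer weights
$w_1\geq\cdots\geq w_N$ with sum zero for $y_1,\ldots,y_N$. We have
$w_1>0$ and $0\leq(N-41)w_1+41w_{N-40}$. For a term order that refines $w$
in degree $d$, a large monomial thus has weight at least
$$(d-10)w_1+10w_{N-40}\geq\Bigl(d-10-\frac{20d}{41}\Bigr)w_1>0.$$
Both leading monomials of $\pi(I_d)$ are large, so $\pi(I_d)$ has a nonzero
Pl\"ucker coordinate of positive weight.
\item[$\triangleright$] \emph{The set $\mathcal C$ is closed in the
semistable locus.} The image of $\pi(I_d)$ in the invariant-theoretic
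quotient depends only on the kernel of $\pi$ on $S_1$. These kernels form a
Grassmannian, which is projective, so $\mathcal C$ has closed image in the
quotient. The fiber through a stable point is a single orbit. Hence
$\mathcal C$ is the preimage of its image.
\item[$\triangleright$] \emph{If $m_1,m_2\in T_d$ are monomials with
$m_1m_2=y_1\cdots y_N$, then their span is semistable but not stable.} It
is fixed by the diagonal torus of $\SL(T_1)$, so it is not stable. Suppose
that it is unstable. By Kempf \cite{Ke}, its stabilizer then lies in a
parabolic subgroup, each of whose maximal tori contains a destabilizing
one-parameter subgroup. Yet the diagonal torus acts trivially on
$m_1\wedge m_2$.
\end{itemize}

Now let $J$ be a squarefree Gorenstein degeneration of $I$. Since
$K_J(t)=(1-t^d)^2$, we have $J=(m_1,m_2)$ with coprime monomials of degree
$d$. Let $\pi$ set the variables not dividing $m_1m_2$ to zero. This
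projection is injective on $J_d$ and on every space in the orbit of $I_d$.
Therefore $\pi(J_d)$ lies in the closure of $\mathcal C$. It is semistable,
so it lies in $\mathcal C$ and is stable. This contradicts the third item.
\end{proof}

\section{Pfaffian Ideals}
\label{pfaffians}

The Gr\"obner basis in Lemma \ref{twoorders} has one element more than a
minimal generating set. We now give an example where this does not happen.
For a skew-symmetric matrix $M=(M_{ij})$ and indices $i<j<l<m$, the
corresponding Pfaffian is
$$M_{ij}M_{lm}-M_{il}M_{jm}+M_{im}M_{jl}.$$
We call $M_{im}M_{jl}$ its \emph{nested term}. For a generic matrix, the
order of Herzog and Trung \cite{HT} selects the nested terms. The order of
Jonsson and Welker \cite{JW} selects the crossing terms $M_{il}M_{jm}$.

We keep $d\geq2000$, but now let $S$ have the $n=2d+16$ variables
$$x_1,\ldots,x_{d-6},\quad p_1,\ldots,p_{d-6},\quad
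a_i,\ b_i,\ c_i,\ e_i\ \ (1\leq i\leq6),\quad z_0,z_1,z_2,z_3.$$
As before, $x,p,a,b,c,e$ denote the products of the variables with the
respective letter. Define $\pp$, $\rho_j$, $A$, $B$ and $X=x+H$ as in
Section \ref{construction}, and put $C=c+\rho_3$. Lemma \ref{strength}
holds, with the same proof, for all nontrivial linear combinations of $A$,
$B$ and $C$. Let $M$ be the skew-symmetric matrix with upper triangle
$$M=\left(\begin{array}{ccccc}
0&z_0^6&z_0^5z_1&e&X\\
 &0&B&A&p\\
 & &0&C&z_0^{d-7}z_2\\
 & & &0&z_0^{d-7}z_3\\
 & & & &0
\end{array}\right).$$
Deleting row and column $i$ gives the Pfaffian $P_i$. Explicitly,
\begin{align*}
P_1&=z_0^{d-7}(Bz_3-Az_2)+pC, &
P_2&=z_0^{d-2}z_1z_3-z_0^{d-7}z_2e+XC,\\
P_3&=z_0^{d-1}z_3-ep+XA, &
P_4&=z_0^{d-1}z_2-z_0^5z_1p+XB,\\
P_5&=z_0^6C-z_0^5z_1A+eB.
\end{align*}
The first four have degree $d$. The last has degree $12$ and does not
depend on $H$. Let $I=(P_1,\ldots,P_5)$.

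\begin{lemma} \label{pfaffball}
For every $H$, the ideal $I$ is Gorenstein of height three and is minimally
generated by the $P_i$. For a suitable term order, the $P_i$ are a
Gr\"obner basis whose leading monomials come from the nested terms, and the
initial complex is a shellable ball. For general $H$, the ideal $I$ is
prime.
\end{lemma}

\begin{proof}
Among monomials of equal degree, let $\preceq$ first prefer lower total
degree in the $z_i$, and then lower total degree in the $p_i$. The leading
monomials of $P_1,\ldots,P_5$ come from the nested terms and generate
$$J=(pc,\ xc,\ xa,\ xb,\ eb).$$
If $x,p,a,b,c,e$ are regarded as single variables, then the facets of the
corresponding complex are
$$\{a,b,c\},\quad\{a,c,e\},\quad\{a,e,p\},\quad\{a,p,b\},\quad\{e,p,x\}.$$
This is a cone over a $4$-cycle with one more triangle attached along a
boundary edge, and hence a vertex decomposable disc. By Proposition
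\ref{wedge}, the ideal $J$ defines a shellable ball. It has height three.

It follows that $I$ has height at least three. By the theorem of Buchsbaum
and Eisenbud \cite{BE}, the ideal $I$ is then Gorenstein of height three,
and the Pfaffian complex of $M$ is its minimal free resolution. Thus
$$K_I(t)=1-t^{12}-4t^d+4t^{d+6}+t^{2d-6}-t^{2d+6}.$$
On the other hand, $J:x=(a,b,c)$ and $J+(x)=(x,eb,pc)$. By \eqref{colon},
$$K_J(t)=t^{d-6}(1-t^6)^3+(1-t^{d-6})(1-t^{12})(1-t^d).$$
The two polynomials agree, so $J=\iin_\preceq(I)$.

The Hilbert function of $S/I$ does not depend on $H$, so the projective
schemes defined by these ideals form a flat family. Integrality of the
fibers is an open condition \cite[12.2.4]{EGA}, and each $I$ is saturated.
It is therefore enough to show that $I$ is prime for $H=0$.

The variable $z_0$ is a nonzerodivisor modulo $J$, hence also modulo $I$,
and we may invert it. Then $M_{12}$ is a unit, and the syzygies given by
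the first two rows of $M$ show that $P_3$, $P_4$ and $P_5$ generate $I$.
The equations $P_3$ and $P_4$ eliminate $z_3$ and $z_2$. The remaining
equation $P_5$ has degree one in $z_1$, with coefficients $-z_0^5A$ and
$z_0^6C+eB$. These are coprime, because every nonconstant factor of $A$
involves some $a_i$, while the second coefficient involves none. Hence
$P_5$ is irreducible and $I$ is prime.
\end{proof}

The analogue of Proposition \ref{bound} has to allow for multiples of
$P_5$.

\begin{proposition} \label{pfaffbound}
Let $N=2d+6$. For general $H$, the following holds for every projection
$\pi$ and every term order on $T$ such that $\pi(P_5)$ is nonzero with
squarefree leading monomial. If
$$\varphi=\lambda_1P_1+\lambda_2P_2+\lambda_3P_3+\lambda_4P_4+hP_5,$$
where $\lambda_i\in k$, $h\in S_{d-12}$ and
$(\lambda_2,\lambda_3,\lambda_4)\neq0$, then $\pi(\varphi)$ is nonzero and
its leading monomial is large.
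\end{proposition}

\begin{proof}
Only the restriction of the term order to monomials of degree at most $d$
matters, and there are finitely many such restrictions. So we may fix the
term order, and also the squarefree monomial
$m_0=\iin_\preceq(\pi(P_5))$ of degree $12$. The admissible pairs
$(\pi,[\lambda_1:\cdots:\lambda_4])$ form a locally closed set $Y$ of
dimension at most $nN+3<3N^2$. This set does not depend on $H$.

Let $R$ be the remainder of $\pi(\varphi)$ on division by $\pi(P_5)$. It is
independent of $h$, and its coefficients are regular functions of $H$,
$\pi$ and the $\lambda_i$. Every monomial of $R$ is at most the leading
monomial of $\pi(\varphi)$. It therefore suffices to show that a large
monomial occurs in $R$.

Fix a point of $Y$ and put $q=\lambda_2C+\lambda_3A+\lambda_4B$. Then $R$
depends on $H$ through an affine map, whose linear part sends $H$ to the
remainder of $\pi(qH)$. The kernel of $\pi$ on $S_1$ has dimension $10$, so
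$\dim\pi(\pp_1)\geq d-16>40$. If $\pi(q)$ were in the ideal of the small
variables, then $q$ would be in an ideal generated by $50$ linear forms,
contrary to Lemma \ref{strength}. By Lemma \ref{manylarge}, the forms
$\pi(qH)$ have more than $3N^2$ large leading monomials that involve at
most $11$ variables each. None of these monomials is divisible by $m_0$, so
they are also leading monomials of the remainders.

Consequently, the set of all $H$ for which no large monomial occurs in $R$
is empty or has codimension greater than $\dim Y$. We conclude as in the
proof of Proposition \ref{bound}.
\end{proof}

\begin{theorem} \label{pfafftheorem}
For general $H$, the five Pfaffians of $M$ minimally generate a Gorenstein
prime ideal $I$, and they are a Gr\"obner basis whose initial complex is a
shellable ball. No initial ideal of $I$, in any coordinates, is squarefree
and Gorenstein with five generators.
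\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{pfaffball}. Assume that
$\iin_\preceq(I)$ is squarefree and Gorenstein with five generators, for a
term order $\preceq$ in some coordinates.

\begin{itemize}
\item[$\triangleright$] The generators of $\iin_\preceq(I)$ have the same
degrees as those of $I$. So they are $m_0=\iin_\preceq(P_5)$ and four
monomials $m_i=\iin_\preceq(\varphi_i)$ with $\varphi_i\in I_d$ for
$1\leq i\leq4$.
\item[$\triangleright$] By Proposition \ref{structure} (ii), each
coordinate that divides one of the five generators divides exactly two of
them. The number of such coordinates is $N=(12+4d)/2=2d+6$. Call them
$y_1\succ\cdots\succ y_N$, and let $\pi$ set the other coordinates to zero.
The projection $\pi$ preserves all five leading monomials.
\item[$\triangleright$] None of $m_1,\ldots,m_4$ is divisible by $m_0$, so
$\varphi_1,\ldots,\varphi_4$ are linearly independent modulo $P_5$. At most
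one of them is therefore a scalar multiple of $P_1$ modulo $P_5$. By
Proposition \ref{pfaffbound}, at least three of $m_1,\ldots,m_4$ are large.
\end{itemize}

Count the pairs consisting of a small variable and a generator that it
divides. By the second item there are exactly $80$ such pairs. The monomial
$m_0$ accounts for at most $12$ of them. By \eqref{nine}, three large
generators account for at most $27$. The remaining generator accounts for
at most $40$. Since $12+27+40=79$, we have reached a contradiction.
\end{proof}

Theorem \ref{pfafftheorem} disproves (B). We do not know whether this ideal
has a spherical initial ideal with more than five generators.

\end{document}
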